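\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\desc}{desc}

\begin{document}
\title{Existence Results for Parent-Identifying Schemes\\
without Forbidden Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parent-identifying scheme exposes at least one member of any coalition of
at most $t$ users that produces a pirate copy. Gu, Cheng, Kabatiansky and
Miao proved that there are $t$-parent-identifying set systems ($t$-IPPS) with
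$\Omega(v^{w/(\lfloor t^2/4\rfloor+t)})$ blocks of size $w$ on $v$ points.
In this paper, we give a short self-contained proof, in which the analysis of
minimal forbidden configurations is replaced by a single count on two parent
sets with the smallest intersection. The same count improves the exponent
whenever $t\ge4$ and $\lfloor t^2/4\rfloor+t$ does not divide $w$. We also
give one-paragraph proofs of the two other asymptotic results of Gu
\textit{et al.}: their lower bound for $t$-multimedia parent-identifying
codes ($t$-MIPPC), and their upper bound $o(v^2)$ for $2$-IPPS with block
size $4$. The last proof avoids the graph removal lemma and yields
$O(v^{3/2})$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

When several users pool their keys or their fingerprinted copies, the pirate
copy they produce may have many explanations. A distributor can accuse a user
with certainty if that user takes part in all of them. Parent-identifying
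schemes guarantee that such a user exists, provided that coalitions have at
most $t$ members. Two examples are the parent-identifying set systems (IPPS)
of Collins \cite{Collins}, designed for broadcast encryption, and the
multimedia parent-identifying codes (MIPPC) of Cheng \textit{et al.}
\cite{Cheng}. The basic question for both is how many users they can serve.

Throughout, $t\ge2$ is an integer and
\[
u=\left\lfloor (t/2+1)^2\right\rfloor,\qquad\text{so that}\qquad
u-1=\lfloor t^2/4\rfloor+t.
\]
Let $I_t(w,v)$ be the largest size of a $t$-IPPS with block size $w$ on $v$
points, and $M_t(n,q)$ the largest size of a $q$-ary $t$-MIPPC of length $n$.
The principal result of Gu, Cheng, Kabatiansky and Miao
\cite[Theorem 1]{GCKM} is that, for fixed $t$ and $w$,
\begin{equation}\label{eq-main}
I_t(w,v)=\Omega\bigl(v^{w/(u-1)}\bigr).
\end{equation}
They also proved \cite[Theorems 4 and 5]{GCKM} that
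\begin{equation}\label{eq-other}
I_2(4,v)=o(v^2)\qquad\text{and}\qquad
M_t(n,q)=\Omega\bigl(q^{tn/(2t-1)}\bigr).
\end{equation}

Their two lower bounds are based on minimal forbidden configurations, that
is, minimal collections of possible parent sets with no common member. Such a
collection involves at most $u$ users \cite{Barg,SSW}, and groups of this
size are then controlled by random choice with expurgation. The shortest
earlier proof of \eqref{eq-main} that we know combines a lemma of Shangguan
and Tamo \cite[Lemma 10]{ST} with the probabilistic bound of Brown,
Erd\H{o}s and S\'os \cite{BES}, and it follows the same route. Minimal
forbidden configurations are also used in recent work on partial traceability
\cite{YGZHK}. The upper bound in \eqref{eq-other} was obtained from a case
analysis and the graph removal lemma.

In this paper, we prove all three results from the definitions. For
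\eqref{eq-main}, we take two possible parent sets with the smallest
intersection, and observe that a third one which avoids a common block has
few blocks outside them. It then suffices to control groups of at most $2t$
users. One standard expurgation lemma does this, and it serves for MIPPC as
well. For the upper bound, we turn the set system into a graph with no
$4$-cycle.

Section \ref{sec-sparse} contains the expurgation lemma. Section
\ref{sec-IPPS} proves \eqref{eq-main}, sharpens it, and bounds $I_2(4,v)$.
Section \ref{sec-MIPPC} deals with MIPPC, and Section \ref{sec-concl}
concludes.

\section{Sparse families}
\label{sec-sparse}

\subsection{Repetitions}

For a family $\cU$ of finite sets, its number of \textit{repetitions} is
\[
r(\cU)=\sum_{B\in\cU}|B|-\Bigl|\bigcup_{B\in\cU}B\Bigr|.
\]
A point lying in $d\ge1$ members contributes $d-1$. Hence at most $r(\cU)$
points lie in two or more members of $\cU$.

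\begin{definition}
Let $\alpha>0$ be real. A family of sets is \textit{$\alpha$-sparse} if
$r(\cU)<\alpha(|\cU|-1)$ for every subfamily $\cU$ with $2\le|\cU|\le2t$.
\end{definition}

In particular, two members of an $\alpha$-sparse family share fewer than
$\alpha$ points.

\subsection{Existence}

Write $[q]=\{1,\ldots,q\}$. Following Kautz and Singleton \cite{KS}, we
identify a word $\mathbf{c}\in[q]^n$ with the $n$-set
$\{(i,\mathbf{c}(i)):i\in[n]\}\subseteq[n]\times[q]$. The next lemma is the
classical expurgation argument of \cite{BES}; conditions of the same form
appear in \cite[Theorem 3]{ST}.

\begin{lemma}\label{lem-sparse}
Let $n,q$ be positive integers, $0<\alpha\le n$, and $K=(2t)^{2tn}$. There is
an $\alpha$-sparse code $\cC\subseteq[q]^n$ with $|\cC|\ge q^\alpha/(6K)$.
\end{lemma}

\begin{IEEEproof}
Draw $M=\lceil q^\alpha/(3K)\rceil$ independent uniform words. Call a group
of $s$ draws, $2\le s\le2t$, \textit{bad} if it has $r\ge\alpha(s-1)$
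repetitions. Write a group as the rows of an $s\times n$ array. The array is
determined by naming, for each entry, the first row that has the same symbol
in that column (at most $s^{sn}\le K$ choices in all), and then giving the
symbols of the $sn-r$ first occurrences. So a fixed group is bad with
probability at most $Kq^{-\alpha(s-1)}$, and a fixed draw belongs to a bad
group with probability at most
\[
\sum_{s=2}^{2t}(M-1)^{s-1}Kq^{-\alpha(s-1)}
\le\sum_{s\ge2}\frac{K}{(3K)^{s-1}}\le\frac12 .
\]
Thus in some outcome at least $M/2$ draws belong to no bad group. They are
distinct words, since two equal words have $n\ge\alpha$ repetitions, and they
form the required code.
\end{IEEEproof}

\section{Bounds for IPPS}
\label{sec-IPPS}

\subsection{Parent-identifying set system}

Let $\cX$ be a set of $v$ \textit{points} (the keys), and let $\cB$ be a
family of $w$-subsets of $\cX$, called \textit{blocks} (the users). A
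\textit{parent set} of a $w$-subset $T\subseteq\cX$ is a family of at most
$t$ blocks whose union contains $T$.

\begin{definition}[\cite{Collins}]
The pair $(\cX,\cB)$ is a \textit{$t$-IPPS$(w,v)$} if, whenever a $w$-subset
$T$ has a parent set, some block belongs to all parent sets of $T$. The
largest possible value of $|\cB|$ is denoted by $I_t(w,v)$.
\end{definition}

\subsection{A lower bound for $t$-IPPS}

The following is \cite[Theorem 1]{GCKM}, stated here for every $v\ge w$.

\begin{theorem}\label{thm-main}
For all integers $w\ge1$ and $t\ge2$ there is $c=c(w,t)>0$ such that
$I_t(w,v)\ge c\,v^{w/(u-1)}$ for every $v\ge w$.
\end{theorem}

\begin{IEEEproof}
Apply Lemma \ref{lem-sparse} with $n=w$, $\alpha=w/(u-1)$ and
$q=\lfloor v/w\rfloor\ge v/(2w)$. This gives an $\alpha$-sparse family $\cB$
of at least $cv^\alpha$ blocks on $v$ points. Suppose that a $w$-set $T$ has
parent sets, but that no block belongs to all of them. Then $T$ has at least
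two parent sets. Choose distinct ones, $\cP$ and $\cQ$, with $a=|\cP\cap\cQ|$
as small as possible. We have $0\le a\le t-1$ and
$2\le|\cP\cup\cQ|\le2t-a$. Let us count the points of $T$.

By sparsity, fewer than $\alpha(2t-a-1)$ of them lie in two or more blocks of
$\cP\cup\cQ$. Any other point of $T$ lies in exactly one block $B$ of
$\cP\cup\cQ$; call it a \textit{private point} of $B$. Here
$B\in\cP\cap\cQ$, because both $\cP$ and $\cQ$ cover the point.

Given $B\in\cP\cap\cQ$, take a parent set $\cR$ with $B\notin\cR$. It differs
from $\cP$ and $\cQ$, so the minimality of $a$ gives
\[
|\cR\cap(\cP\cup\cQ)|=|\cR\cap\cP|+|\cR\cap\cQ|-|\cR\cap\cP\cap\cQ|
\ge a+a-(a-1)=a+1 .
\]
These blocks contain no private point of $B$. The private points of $B$ are
therefore covered by the other blocks of $\cR$. There are at most $t-a-1$
such blocks, and each meets $B$ in fewer than $\alpha$ points. Summing over
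the $a$ choices of $B$, we get
\begin{equation}\label{eq-count}
w<\alpha(2t-a-1)+\alpha\,a(t-a-1).
\end{equation}
The right-hand side equals $\alpha\bigl((a+2)(t-a)-1\bigr)$. Two integers
with sum $t+2$ have product at most $u$, so $w<\alpha(u-1)=w$, a
contradiction.
\end{IEEEproof}

\subsection{Remarks}

The proofs in \cite{GCKM,ST} extract a minimal configuration of up to $t+1$
parent sets and choose a witness block for each of them. They use these
witnesses to bound the union by $u$, and then show that the union covers $T$
twice. The count \eqref{eq-count} takes the place of all these steps, and
never looks at more than three parent sets at once. Expurgation is common to
the three proofs. It is applied to groups of up to $u$ blocks in \cite{GCKM},
is needed for groups of exactly $u$ blocks in \cite[Lemma 10]{ST}, and is
applied here to groups of up to $2t$ blocks.

The second term of \eqref{eq-count} comes only from intersections of two
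blocks, whose sizes are integers. Rounding them down gives a stronger result
with no further work.

\begin{theorem}\label{thm-sharp}
Write $w=\lambda(u-1)+\rho$ with integers $\lambda\ge0$ and
$1\le\rho\le u-1$, and put $\beta=\min\{1,\rho/(2t-1)\}$. Then
$I_t(w,v)=\Omega(v^{\lambda+\beta})$ for fixed $t$ and $w$.
\end{theorem}

\begin{IEEEproof}
Repeat the preceding proof with $\alpha=\lambda+\beta\le\lambda+1\le w$. Two
blocks now share at most $\lambda$ points, so the count \eqref{eq-count}
becomes
\[
w<(\lambda+\beta)(2t-a-1)+\lambda\,a(t-a-1)
\le\lambda(u-1)+\beta(2t-1)\le w,
\]
again a contradiction.
\end{IEEEproof}

For $t=2,3$ we have $u-1=2t-1$, and the two theorems coincide. For $t\ge4$ we
have $u-1>2t-1$, so Theorem \ref{thm-sharp} improves the exponent in
\eqref{eq-main} whenever $(u-1)\nmid w$. The improvement in
\cite[Proposition 9]{ST}, valid when $\gcd(u-1,w)=1$, is by a power of
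$\log v$. Gu and Miao \cite{GM} proved that
$I_t(w,v)\le\binom{v}{\lceil w/(u-1)\rceil}$ for $v\ge w\ge t\ge2$. Hence
$I_t(w,v)=\Theta(v^{\lambda+1})$ as soon as $\rho\ge2t-1$. For example,
$I_4(15,v)=\Theta(v^2)$, whereas \eqref{eq-main} gives $\Omega(v^{15/8})$.

\subsection{An upper bound for $2$-IPPS$(4,v)$}

We next prove a stronger form of \cite[Theorem 4]{GCKM}. The proof combines
two classical ideas: the own-subsets of Erd\H{o}s, Frankl and F\"uredi
\cite{EFF}, already applied to IPPS in \cite{Collins,GM,GCKM}, and the count
of edges in a graph with no $4$-cycle \cite{KST,Reiman}.

\begin{theorem}\label{thm-four}
For every $v\ge4$, we have
$I_2(4,v)\le\frac v4\bigl(1+\sqrt{4v-3}\bigr)$. In particular,
$I_2(4,v)=o(v^2)$.
\end{theorem}

\begin{IEEEproof}
Let $(\cX,\cB)$ be a $2$-IPPS$(4,v)$, and split each block $B$ into two
pairs. At least one of them lies in no other block, since otherwise $B$ would
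have a parent set disjoint from its parent set $\{B\}$. Keep one such pair
from each block. This gives a graph on $\cX$ whose edges correspond
bijectively to the blocks. The graph has no $4$-cycle, because the two
perfect matchings of the cycle would give two disjoint parent sets of its
four vertices. So any two vertices have at most one common neighbor, and
$\sum_{x\in\cX}\binom{\deg x}{2}\le\binom v2$. By convexity, the average
degree $d=2|\cB|/v$ satisfies $d(d-1)\le v-1$, which gives the stated bound.
\end{IEEEproof}

Gu and Satake \cite{GS} showed that $I_2(4,v)\ge v^{3/2-o(1)}$, and asked for
the gap to $o(v^2)$ to be narrowed. Together with their result, Theorem
\ref{thm-four} shows that the correct exponent is $3/2$.

\section{Existence result for MIPPC}
\label{sec-MIPPC}

\subsection{Multimedia parent-identifying code}

In the multimedia model, a coalition $\cS\subseteq[q]^n$ reveals
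$\desc(\cS)=\cS(1)\times\cdots\times\cS(n)$, where $\cS(i)$ is the set of
symbols that its words have in position $i$. With words viewed as $n$-sets,
two nonempty coalitions reveal the same information exactly when they have
the same union.

\begin{definition}[\cite{Cheng}]
A code $\cC\subseteq[q]^n$ is a \textit{$t$-MIPPC$(n,q)$} if, for every
$\cC'\subseteq\cC$ with $1\le|\cC'|\le t$, some codeword belongs to every
$\cS\subseteq\cC$ with $|\cS|\le t$ and $\desc(\cS)=\desc(\cC')$. We call
these sets $\cS$ the \textit{parent sets} of $\desc(\cC')$. The largest
possible value of $|\cC|$ is denoted by $M_t(n,q)$.
\end{definition}

\subsection{A lower bound for $t$-MIPPC}

The following is \cite[Theorem 5]{GCKM}. We work with the union of all parent
sets. The distinction according to whether this union has $2t$ members is
taken from the argument of Alon and Asodi \cite{AA} for single-user tracing
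families. The two estimates on repetitions correspond to the two cases
in \cite{GCKM}.

\begin{theorem}\label{thm-MIPPC}
For all integers $n\ge1$ and $t\ge2$ there is $c=c(n,t)>0$ such that
$M_t(n,q)\ge c\,q^{tn/(2t-1)}$ for every $q\ge1$.
\end{theorem}

\begin{IEEEproof}
Take $\cC$ from Lemma \ref{lem-sparse} with $\alpha=tn/(2t-1)\le n$. Let
$\cC'\subseteq\cC$ with $1\le|\cC'|\le t$, and let $D$ be the union of its
words, so that $|D|\le tn$. Let $\cU$ consist of all codewords that occur in
a parent set of $\desc(\cC')$; their union is also $D$. Any $2t$ members of
$\cU$ would have at least $2tn-tn=\alpha(2t-1)$ repetitions, so
$s=|\cU|<2t$. If every point of $D$ lay in at least two members of $\cU$, we
would have $s\ge2$ and $r(\cU)=sn-|D|\ge sn/2\ge\alpha(s-1)$, the last
inequality being equivalent to $s\le2t$. This contradicts sparsity. Hence
some point of $D$ lies in exactly one member of $\cU$, and that member
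belongs to every parent set.
\end{IEEEproof}

\section{Conclusion}
\label{sec-concl}

We derived both lower bounds of \cite{GCKM} from one sparsity condition on at
most $2t$ users, with no use of minimal forbidden configurations, and we
replaced the removal lemma in the bound for $I_2(4,v)$ by an argument on
$4$-cycles. For IPPS the shorter proofs also give stronger bounds. With the
results of \cite{GM} and \cite{GS}, they determine the exponent of $I_t(w,v)$
when $\rho\ge2t-1$ and when $(t,w)=(2,4)$. They do not determine it for
general $w$ with $1\le\rho\le2t-2$, and they leave the known gap for MIPPC
unchanged.

\begin{thebibliography}{99}

\bibitem{AA}
N. Alon and V. Asodi, ``Tracing a single user,'' \textit{European J.
Combin.}, vol. 27, no. 8, pp. 1227--1234, 2006.

\bibitem{Barg}
A. Barg, G. Cohen, S. Encheva, G. Kabatiansky, and G. Z\'emor, ``A hypergraph
approach to the identifying parent property: The case of multiple parents,''
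\textit{SIAM J. Discrete Math.}, vol. 14, no. 3, pp. 423--431, 2001.

\bibitem{BES}
W. G. Brown, P. Erd\H{o}s, and V. T. S\'os, ``Some extremal problems on
$r$-graphs,'' in \textit{New Directions in the Theory of Graphs}. New York:
Academic Press, 1973, pp. 53--63.

\bibitem{Cheng}
M. Cheng, H.-L. Fu, J. Jiang, Y.-H. Lo, and Y. Miao, ``Codes with the
identifiable parent property for multimedia fingerprinting,'' \textit{Des.
Codes Cryptogr.}, vol. 83, 2017; arXiv:1411.6784.

\bibitem{Collins}
M. J. Collins, ``Upper bounds for parent-identifying set systems,''
\textit{Des. Codes Cryptogr.}, vol. 51, pp. 167--173, 2009.

\bibitem{EFF}
P. Erd\H{o}s, P. Frankl, and Z. F\"uredi, ``Families of finite sets in which
no set is covered by the union of $r$ others,'' \textit{Israel J. Math.},
vol. 51, pp. 79--89, 1985.

\bibitem{GCKM}
Y. Gu, M. Cheng, G. Kabatiansky, and Y. Miao, ``Probabilistic existence
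results for parent-identifying schemes,'' \textit{IEEE Trans. Inf. Theory},
vol. 65, 2019; arXiv:1906.01031.

\bibitem{GM}
Y. Gu and Y. Miao, ``Bounds on traceability schemes,'' \textit{IEEE Trans.
Inf. Theory}, vol. 64, 2018; arXiv:1609.08336.

\bibitem{GS}
Y. Gu and S. Satake, ``On $2$-parent-identifying set systems of block size
$4$,'' \textit{Des. Codes Cryptogr.}, vol. 88, 2020; arXiv:1908.03523.

\bibitem{KS}
W. H. Kautz and R. C. Singleton, ``Nonrandom binary superimposed codes,''
\textit{IEEE Trans. Inf. Theory}, vol. 10, pp. 363--377, 1964.

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, ``On a problem of
K. Zarankiewicz,'' \textit{Colloq. Math.}, vol. 3, pp. 50--57, 1954.

\bibitem{Reiman}
I. Reiman, ``\"Uber ein Problem von K. Zarankiewicz,'' \textit{Acta Math.
Acad. Sci. Hungar.}, vol. 9, pp. 269--273, 1958.

\bibitem{ST}
C. Shangguan and I. Tamo, ``Sparse hypergraphs with applications to coding
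theory,'' \textit{SIAM J. Discrete Math.}, vol. 34, 2020; arXiv:1902.05903.

\bibitem{SSW}
J. N. Staddon, D. R. Stinson, and R. Wei, ``Combinatorial properties of
frameproof and traceability codes,'' \textit{IEEE Trans. Inf. Theory},
vol. 47, pp. 1042--1049, 2001.

\bibitem{YGZHK}
H. Yang, Y. Gu, Y. Zhang, H. D. L. Hollmann, and G. Kabatiansky, ``On
anti-collusion codes with partial traceability for multimedia
fingerprinting,'' arXiv:2612.03930, 2026.

\end{thebibliography}
\end{document}
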